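# Concentration of barycenters in CAT(κ) spaces from the midpoint inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Brunel–Serres concentration theorem for empirical barycenters in CAT(κ) spaces, together with their Lipschitz, mean-square, Hoeffding and Bernstein bounds. The proof starts from the definition of a CAT(κ) space. It uses no Alexandrov angles, first variation formula, tangent cones or Euclidean cones. The main observation is that the cosine of the quadratic mean of two numbers lies between the geometric and arithmetic means of their cosines.

## 1. Statement and previous work

Let $M$ be a complete geodesic CAT(κ) space, and write $|xy|$ for its distance. We define a set $B$ and constants $w,c$ as follows.

- If $\kappa\le0$, let $B=M$ and $w=c=1$.
- If $\kappa>0$, let $B$ be a closed ball with center $o$ and radius $0<\rho<\pi/(4\sqrt\kappa)$, and put
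$$\Delta=2\rho\sqrt\kappa<\frac\pi2,\qquad w=\frac{\Delta}{\sin\Delta}<\frac\pi2,\qquad c=1-\frac{5\Delta^2}{2\pi^2}>\frac38 .$$

Set $\Lambda=w/c$. Thus $\Lambda=1$ if $\kappa\le0$, and $\Lambda<4\pi/3$ always.

A *barycenter* of a probability measure $\mu$ with finite second moment is a minimizer over $M$ of $z\mapsto\int|xz|^2\,d\mu(x)$. For measures on $B$ it exists and is unique (Lemma 3). Write $b(\mathbf x)$ for the barycenter of $\frac1n\sum_i\delta_{x_i}$.

A random point $X$ is *$K^2$-sub-Gaussian* if
$$\mathbb E\,e^{\lambda(f(X)-\mathbb Ef(X))}\le e^{\lambda^2K^2/2}$$
for all $\lambda\in\mathbb R$ and all 1-Lipschitz $f:M\to\mathbb R$. As usual, random points have separable range, so that their mutual distances are measurable.

**Theorem.** Let $X_1,\dots,X_n$ be independent random points of $B$ with finite second moments and a common barycenter $b^*$. Put
$$\hat b=b(X_1,\dots,X_n),\qquad \sigma_i^2=\mathbb E|X_ib^*|^2,\qquad \bar\sigma^2=\frac1n\sum_i\sigma_i^2 .$$
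Let $\delta\in(0,1)$ and $t=\log(1/\delta)$.

**(a)** For all $\mathbf x,\mathbf y\in B^n$, we have $|b(\mathbf x)\,b(\mathbf y)|\le\frac\Lambda n\sum_i|x_iy_i|$.

**(b)** $\mathbb E|\hat b\,b^*|^2\le 2\Lambda^2\bar\sigma^2/n$.

**(c)** Suppose each $X_i$ is $K_i^2$-sub-Gaussian, and let $\bar K^2=\frac1n\sum_iK_i^2$. Then with probability at least $1-\delta$,
$$|\hat b\,b^*|\le\sqrt2\,\Lambda\,\frac{\bar\sigma+\bar K\sqrt t}{\sqrt n}.$$

**(d)** Suppose each $X_i$ lies almost surely in some ball of radius $R$. Then (c) holds with $\bar K=R$. Also, with probability at least $1-\delta$,
$$|\hat b\,b^*|\le\sqrt2\,\Lambda\,\frac{\bar\sigma+\bar\sigma\sqrt t}{\sqrt n}+\frac{2\Lambda Rt}{3n}.$$

### Relation to the Brunel–Serres theorem

Under the hypotheses of (c), the main theorem of Brunel and Serres [BS, Theorem 7] states that, with probability at least $1-\delta$,
$$|\hat b\,b^*|\le\frac{\sqrt{\tilde A}\,\bar\sigma+L\bar K\sqrt t}{\sqrt n}.\tag{1}$$
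For $\kappa\le0$ their constants are $L=1$ and $\tilde A=2$. For $\kappa>0$ they are $L=\pi/\alpha$ and $\tilde A=32\sqrt2\,\pi/\alpha^2$, where $\alpha=2\Delta\cot\Delta$.

For $\kappa>0$, part (c) implies (1) exactly as printed. For $\kappa\le0$, it gives (1) with $\sqrt{2t}$ in place of $\sqrt t$. This correction is necessary, since the printed inequality fails for Gaussian variables on the real line.

For every $\kappa$, parts (a), (b) and (d) imply Theorems 1, 3, 4 and 8 and Corollary 1 of [BS] as printed. Section 5 checks these claims. We do not treat the iterated barycenter, a different estimator also studied in [BS].

### Previous proofs

For $\kappa\le0$, the standard tools are Reshetnyak's four-point inequality and Sturm's variance and contraction inequalities [St]. Escande [E] combined the four-point inequality with a stability argument to get dimension-free error bounds. The difficult case is $\kappa>0$, where I know of three treatments.

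1. **Brunel and Serres [BS]** prove the Lipschitz bound using Alexandrov angles, the first variation formula, the theorem that tangent cones are CAT(0), Busemann functions and an estimate for the logarithm map. They also use Ohta's convexity theorem [O] and Yokota's existence theorem and Jensen inequality [Y].

2. **Schötz [S2, Theorem 4.3 and Corollary 4.6]** uses a stability argument. He takes the sharp CAT(κ) four-point inequality from his separate paper on trapezoid comparison [S1, Theorem 1.4]. His variance inequality rests on a comparison result of Yokota, a change of measure and Jensen's inequality for a jointly convex function.

3. **Boukhateb, Brunel and Stromme [BBS]** prove a four-point inequality with a larger constant. They use Berestovskii's cone theorem, Reshetnyak's inequality in the cone and a second-order composition estimate. Their mean-square bound uses tangent cones.

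The last two works cover the larger range $\rho<\pi/(2\sqrt\kappa)$ and contain refinements not attempted here. In particular, [S2] already shows that the constants stay bounded as $\rho\uparrow\pi/(4\sqrt\kappa)$.

### What is new

The contribution is a simpler proof. The probabilistic part (Section 4) is the known stability argument [BE, E, BS, S2], followed by the standard martingale estimate.

The simplification is in the geometry. The scalar inequality (4) below turns the spherical midpoint formula into a parallelogram inequality and into Schötz's sharp four-point inequality for squared distances, in a few lines each. These two lemmas replace all the geometric tools listed above, including the existence theorem for barycenters. After them, one argument handles every sign of $\kappa$.

## 2. Two consequences of the midpoint inequality

A CAT(κ) space with $\kappa\le0$ is CAT(0) [BH, Theorem II.1.12]. If $\kappa>0$, we multiply the metric by $\sqrt\kappa$. So we may assume $\kappa\in\{0,1\}$. When $\kappa=1$, all distances in $B$ are at most $\Delta=2\rho<\pi/2$.

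Let $x,p,q\in B$, and let $m$ be the midpoint of a geodesic from $p$ to $q$. Then
$$|xp|^2+|xq|^2-2|xm|^2\ge\tfrac12|pq|^2\qquad(\kappa=0),\tag{2}$$
$$\cos|xp|+\cos|xq|\le2\cos\tfrac{|pq|}2\,\cos|xm|\qquad(\kappa=1).\tag{3}$$
Indeed, (2) is an equality in the plane. Likewise (3) is an equality on the unit sphere, where $p+q=2\cos(|pq|/2)\,m$ as vectors. The CAT(κ) condition says that $|xm|$ is at most its value in the comparison triangle.

Taking $x=o$ in (3) shows that $m\in B$. Since $B$ is closed, it contains the geodesics between its points.

Now consider $\varphi(u)=\cos\sqrt u$. On $(0,\pi/2)$,
$$-2\varphi'(r^2)=\frac{\sin r}r\ \text{ decreases},\qquad -2(\log\varphi)'(r^2)=\frac{\tan r}r\ \text{ increases}.$$
So $\varphi$ is both convex and log-concave on $[0,\pi^2/4)$. Hence, for $r,s\in[0,\pi/2)$,
$$\boxed{\ \sqrt{\cos r\,\cos s}\ \le\ \cos\sqrt{\frac{r^2+s^2}2}\ \le\ \frac{\cos r+\cos s}2.\ }\tag{4}$$

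The first lemma is a variant of Ohta's convexity inequality [O]. Its error term is linear in $|xp|^2+|xq|^2$, so it can be integrated in $x$.

**Lemma 1 (parallelogram inequality).** If $x,p,q\in B$ and $m$ is the midpoint of $p$ and $q$, then
$$|xp|^2+|xq|^2-2|xm|^2\ge\frac12\Big(1-\frac{2\kappa}{\pi^2}\big(|xp|^2+|xq|^2\big)\Big)|pq|^2 .$$

*Proof.* For $\kappa=0$ this is (2). Let $\kappa=1$ and $S=\sqrt{(|xp|^2+|xq|^2)/2}$. We may assume $S>0$. By (4) and (3),
$$\cos S\le\cos\tfrac{|pq|}2\,\cos|xm|.$$
Thus $|xm|\le S$, and taking logarithms gives
$$\frac{|pq|^2}8\le-\log\cos\frac{|pq|}2\le\int_{|xm|}^S\tan r\,dr\le\frac{\tan S}{2S}\big(S^2-|xm|^2\big).$$
So $2(S^2-|xm|^2)\ge\frac12(S\cot S)\,|pq|^2$.

It remains to use the Becker–Stark bound $S\cot S\ge1-4S^2/\pi^2$. This holds because
$$\frac{1-S\cot S}{S^2}=\sum_{k\ge1}\frac2{k^2\pi^2-S^2}$$
increases with $S$ and equals $4/\pi^2$ at $S=\pi/2$. ∎

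Next define
$$Q(x,y;p,q)=|xq|^2+|yp|^2-|xp|^2-|yq|^2 .$$
In a Hilbert space this equals $2\langle y-x,\,q-p\rangle$, so the next lemma is a Cauchy–Schwarz inequality. The statement is due to Reshetnyak for $\kappa=0$ and to Schötz [S1] for $\kappa=1$.

**Lemma 2 (four-point inequality).** For $x,y,p,q\in B$,
$$Q(x,y;p,q)\le2w\,|xy|\,|pq| .$$

*Proof.* We first prove the weaker bound
$$Q(x,y;p,q)\le w\big(|xy|^2+|pq|^2\big).\tag{5}$$
Let $m$ be the midpoint of $x$ and $q$. Apply the midpoint inequality to this segment from $y$ and from $p$, add, and use $|ym|+|pm|\ge|yp|$.

For $\kappa=0$ this gives
$$|xy|^2+|yq|^2+|xp|^2+|pq|^2\ge|xq|^2+2|ym|^2+2|pm|^2\ge|xq|^2+|yp|^2,$$
which is (5).

For $\kappa=1$, since cosine is concave and decreasing on $[0,\pi/2]$, it gives
$$\begin{aligned}\cos|xy|+\cos|yq|+\cos|xp|+\cos|pq|&\le2\cos\tfrac{|xq|}2\,\big(\cos|ym|+\cos|pm|\big)\\&\le4\cos\tfrac{|xq|}2\,\cos\tfrac{|yp|}2 .\end{aligned}\tag{6}$$
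Put
$$S=\sqrt{\frac{|xq|^2+|yp|^2}2},\qquad T=\sqrt{\frac{|xp|^2+|yq|^2}2}.$$
Then $Q=2(S^2-T^2)$, and we may assume $S>T$.

By the left half of (4), the right side of (6) is at most $4\cos^2(S/2)=2+2\cos S$. By the right half of (4) and $\cos r\ge1-r^2/2$, the left side of (6) is at least $2\cos T+2-\frac12(|xy|^2+|pq|^2)$. Since $\sin r\ge r/w$ on $[0,\Delta]$, we obtain
$$\frac{|xy|^2+|pq|^2}4\ge\cos T-\cos S=\int_T^S\sin r\,dr\ge\frac{S^2-T^2}{2w}=\frac Q{4w}.$$
This proves (5).

Now divide the geodesic from $x$ to $y$ into $k$ equal parts by points $x_0,\dots,x_k$. Divide the geodesic from $p$ to $q$ into $l$ equal parts by points $p_0,\dots,p_l$. The expression $Q$ telescopes in each pair of variables, so (5) gives
$$Q(x,y;p,q)=\sum_{i=1}^k\sum_{j=1}^lQ(x_{i-1},x_i;p_{j-1},p_j)\le w\Big(\frac lk|xy|^2+\frac kl|pq|^2\Big).$$
If $x=y$ or $p=q$, then $Q=0$. Otherwise, let $l/k\to|pq|/|xy|$. ∎

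Inequality (6) is the $K$-Euler inequality of Berg and Nikolaev [BN2]. For $w=1$, the equivalence of (5) and Lemma 2 in geodesic spaces follows from their characterization of CAT(0) spaces [BN1]; see also [Sa]. The new step is the passage from (6) to (5) by means of (4).

## 3. Existence of barycenters and quadratic growth

We use the usual uniform convexity argument, as in [St].

**Lemma 3.** Let $\mu$ be a probability measure on $B$ with finite second moment, and let $F(z)=\int|xz|^2\,d\mu(x)$. Then $F$ has a unique minimizer $b$ on $M$. It lies in $B$, and
$$F(q)-F(b)\ge c\,|bq|^2\qquad\text{for all }q\in B.\tag{7}$$

*Proof.* If $\kappa=0$, let $o$ be any point of $M$. If $\kappa=1$, note that $F(o)\le\Delta^2/4$ and that $F\le\Delta^2$ on $B$. In both cases, integrating Lemma 1 gives
$$F(p)+F(q)-2F(m)\ge\tfrac c2|pq|^2\tag{8}$$
whenever $p,q\in B$ have midpoint $m$ and $F(p)\le F(o)$.

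Take a minimizing sequence for $F$ on $B$ whose terms satisfy $F\le F(o)$. By (8) it is Cauchy. Since $F$ is continuous, its limit $b$ minimizes $F$ on $B$.

For $q\in B\setminus\{b\}$, put $g(q)=(F(q)-F(b))/|bq|^2\ge0$. With $p=b$, inequality (8) reads $g(q)\ge\frac12(g(m)+c)$. Hence $\inf g\ge\frac12(\inf g+c)$, so $\inf g\ge c$. This proves (7) and uniqueness in $B$.

It remains to exclude minimizers $q\notin B$ when $\kappa=1$. It suffices to find $q'\in B$ with $|xq'|<|xq|$ for every $x\in B$. If $|oq|>2\rho$, take $q'=o$.

Otherwise, take $q'$ on the geodesic $[o,q]$ with $|oq'|=\rho$. Consider the spherical comparison triangle $\bar o\bar x\bar q$, with angle $\theta$ at $\bar o$, and put $r=|ox|\le\rho$. The cosine of the distance from $\bar x$ to the point at arclength $s$ along $[\bar o,\bar q]$ is
$$\cos r\cos s+\sin r\sin s\cos\theta .$$
Its derivative in $s$ is at most $\sin(r-s)<0$ for $\rho<s\le|oq|<\pi/2$. Hence $|xq'|\le|\bar x\bar q'|<|\bar x\bar q|=|xq|$. ∎

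## 4. Proof of the theorem

**(a)** Let $p=b(\mathbf x)$ and $q=b(\mathbf y)$. Add the inequalities (7) for the two empirical measures and apply Lemma 2:
$$2c\,|pq|^2\le\frac1n\sum_iQ(x_i,y_i;p,q)\le\frac{2w}n\,|pq|\sum_i|x_iy_i| .$$
This proves (a). In particular, $\hat b$ is measurable. Taking all $y_i=b^*$ shows that $|\hat b\,b^*|$ is square integrable.

**(b)** Put $\hat F(z)=\frac1n\sum_i|X_iz|^2$ and $F(z)=\mathbb E\hat F(z)$. Their minimizers are $\hat b$ and $b^*$. Add the inequalities (7) for the empirical measure and for the average of the laws of the $X_i$:
$$2c\,|\hat b\,b^*|^2\le(F-\hat F)(\hat b)-(F-\hat F)(b^*).$$
The last term has mean zero.

Let $(X_1',\dots,X_n')$ be an independent copy of the sample. Let $\hat b_i$ be the empirical barycenter after $X_i$ is replaced by $X_i'$. Swapping $X_i$ and $X_i'$ preserves the joint law and swaps $\hat b$ and $\hat b_i$. Therefore
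$$\begin{aligned}2c\,\mathbb E|\hat b\,b^*|^2&\le\frac1n\sum_i\mathbb E\big[|X_i'\hat b|^2-|X_i\hat b|^2\big]\\&=\frac1{2n}\sum_i\mathbb E\,Q(X_i,X_i';\hat b,\hat b_i)\\&\le\frac{w\Lambda}{n^2}\sum_i\mathbb E|X_iX_i'|^2 .\end{aligned}$$
The last step uses Lemma 2 and the bound $|\hat b\,\hat b_i|\le\frac\Lambda n|X_iX_i'|$ from (a). The triangle inequality gives $\mathbb E|X_iX_i'|^2\le4\sigma_i^2$, and (b) follows.

**(c)** Let $Z=|\hat b\,b^*|$. By (b), $\mathbb EZ\le\sqrt2\,\Lambda\bar\sigma/\sqrt n$. Put $Z_i=\mathbb E[Z\mid X_1,\dots,X_i]$, so that $Z_0=\mathbb EZ$ and $Z_n=Z$.

Fix $X_1,\dots,X_{i-1}$. By (a) and independence,
$$Z_i-Z_{i-1}=\frac\Lambda n\big(f(X_i)-\mathbb Ef(X_i)\big)\tag{9}$$
for a 1-Lipschitz function $f$ on $B$. The formula $z\mapsto\inf_{x\in B}(f(x)+|xz|)$ extends $f$ to a 1-Lipschitz function on $M$, so the sub-Gaussian hypothesis applies to it. Integrating out $X_n,\dots,X_1$ in turn gives
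$$\mathbb E\,e^{\lambda(Z-\mathbb EZ)}\le\prod_i\exp\frac{\lambda^2\Lambda^2K_i^2}{2n^2}=\exp\frac{\lambda^2\Lambda^2\bar K^2}{2n}.$$
By Markov's inequality, optimized over $\lambda>0$, we have $Z\le\mathbb EZ+\Lambda\bar K\sqrt{2t/n}$ with probability at least $1-e^{-t}$. This proves (c).

**(d)** For 1-Lipschitz $f$, the variable $\xi=f(X_i)-\mathbb Ef(X_i)$ takes values in an interval of length $2R$. Hoeffding's lemma [BLM, Lemma 2.2] gives $\mathbb Ee^{\lambda\xi}\le e^{\lambda^2R^2/2}$. So (c) holds with $K_i=R$.

Also $|\xi|\le2R$ and $\mathbb E\xi^2\le\mathbb E(f(X_i)-f(b^*))^2\le\sigma_i^2$. Expanding the exponential and using $k!\ge2\cdot3^{k-2}$ for $k\ge2$, we get
$$\log\mathbb Ee^{\lambda\xi}\le\frac{\lambda^2\sigma_i^2}{2(1-2R\lambda/3)}\qquad\Big(0<\lambda<\frac3{2R}\Big).$$
Apply this to (9) as before. With $v=\Lambda^2\bar\sigma^2/n$ and $a=2R\Lambda/(3n)$, the result is
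$$\log\mathbb E\,e^{\lambda(Z-\mathbb EZ)}\le\frac{v\lambda^2}{2(1-a\lambda)}\qquad(0<\lambda<1/a).$$
By Markov's inequality, optimized as in [BLM, §2.4], we have $Z\le\mathbb EZ+\sqrt{2vt}+at$ with probability at least $1-e^{-t}$. This proves (d). ∎

## 5. Comparison with the printed constants

**Positive curvature.** In [BS] the radius is written as $\rho=\frac12\big(\frac\pi{2\sqrt\kappa}-\varepsilon\big)$. Thus $\varepsilon\sqrt\kappa=\frac\pi2-\Delta$, and their constant $\alpha=(\pi-2\varepsilon\sqrt\kappa)\tan(\varepsilon\sqrt\kappa)$ equals $2\Delta\cot\Delta$. We claim that
$$\sqrt2\,\Lambda\le L\le\sqrt{\tilde A},$$
so that (c) implies (1).

The second inequality is just $\pi\le32\sqrt2$. The first is equivalent to
$$\frac{\Delta^2\cos\Delta}{\sin^2\Delta}\le\frac\pi{2\sqrt2}\Big(1-\frac{5\Delta^2}{2\pi^2}\Big).\tag{10}$$
Put $u=\Delta^2$. The series $1/\sin\Delta=1/\Delta+\Delta/6+7\Delta^3/360+\cdots$ has positive coefficients. Differentiating it shows that the left side of (10) is at most $1-u/6-7u^2/120$. The right side is at least $1.11-0.282u$. So the right side exceeds the left by at least
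$$0.11-0.116u+0.058u^2=0.052+0.058(u-1)^2>0 .$$

**Nonpositive curvature.** Here $\Lambda=L=1$ and $2\Lambda^2=\tilde A$, so (c) is (1) with $\sqrt{2t}$ in place of $\sqrt t$.

To see that this factor is necessary, take $M=\mathbb R$ and standard Gaussian $X_i$. They are 1-sub-Gaussian in the above sense, by Gaussian concentration [BLM, Theorem 5.5]. The variable $N=\sqrt n\,\hat b$ is also standard Gaussian. Inequality (1) with $\beta\sqrt t$ in place of $\sqrt t$ would give
$$\mathbb P\big(|N|>\sqrt2+\beta\sqrt t\big)\le e^{-t}\qquad\text{for all }t>0 .$$
The logarithm of the left side is asymptotic to $-\beta^2t/2$ as $t\to\infty$, which forces $\beta\ge\sqrt2$.

**The other bounds.** For every $\kappa$ we have shown that $\Lambda\le L$ and $2\Lambda^2\le\tilde A$. Hence (a) gives [BS, Theorem 1], and (b) gives [BS, Theorem 4]. Part (b) also gives [BS, Theorem 3], whose constant is $2$ or $64\pi/\alpha^2$ and so is at least $\tilde A$.

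Finally, [BS, Corollary 1 and Theorem 8] bound the error by $\sqrt{\tilde A}\,\bar\sigma/\sqrt n$ plus, respectively,
$$2LR\sqrt{t/n}\qquad\text{and}\qquad 2L\bar\sigma\sqrt{t/n}+LRt/n .$$
Both follow from (d).

## References

[BBS] Y. Boukhateb, V.-E. Brunel and A. J. Stromme, *Geometry and barycenters in large CAT(κ) spaces*, arXiv:2610.17909.

[BE] O. Bousquet and A. Elisseeff, *Stability and generalization*, J. Mach. Learn. Res. 2 (2002).

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[BN1] I. D. Berg and I. G. Nikolaev, *Quasilinearization and curvature of Aleksandrov spaces*, Geom. Dedicata 133 (2008).

[BN2] I. D. Berg and I. G. Nikolaev, *A K-quadrilateral cosine characterization of Aleksandrov spaces of curvature bounded above*, arXiv:1512.01736.

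[BS] V.-E. Brunel and J. Serres, *Finite sample bounds for barycenter estimation in geodesic spaces*, arXiv:2502.14069.

[E] P. Escande, *On the concentration of the minimizers of empirical risks*, J. Mach. Learn. Res. 25 (2024).

[O] S. Ohta, *Convexities of metric spaces*, Geom. Dedicata 125 (2007).

[S1] C. Schötz, *The trapezoid comparison inequality in metric spaces with curvature bounded above*, arXiv:2609.02284.

[S2] C. Schötz, *Weighted power Fréchet means in metric spaces with curvature bounded above*, arXiv:2610.00501.

[Sa] T. Sato, *An alternative proof of Berg and Nikolaev's characterization of CAT(0)-spaces via quadrilateral inequality*, Arch. Math. 93 (2009).

[St] K.-T. Sturm, *Probability measures on metric spaces of nonpositive curvature*, Contemp. Math. 338 (2003).

[Y] T. Yokota, *Convex functions and barycenter on CAT(1)-spaces of small radii*, J. Math. Soc. Japan 68 (2016).
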